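\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\z{\zeta}
\def\s{\sigma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\hit}{hit}

\begin{document}

\title{Loop-erased random walk on transitive graphs\\ and extremality of the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benjamini and Kozma conjectured that loop-erased random walk on a transitive graph with $N$ vertices has mean length at least of order $\sqrt N$, its order on the complete graph. Cai recently proved this. We show that the complete graph is extremal in more precise senses. Join three uniform vertices by loop-erased walks, as in Wilson's algorithm. On every transitive graph, the expected product of the lengths of two legs of the resulting tripod is at least $N/3-\sqrt N$, and the complete graph attains this asymptotically. For a single walk, we derive a heat inequality which shows that no sequence of transitive graphs undercuts the mean length on the complete graph by more than $2.4$ percent in the limit. Finally, on every transitive graph the uniform spanning tree has diameter less than $r$ with probability at most $3\exp(-cN/r^2)$, where $c$ is universal. The complete graph shows that this exponent has the best possible order.
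\end{abstract}

\section{Introduction}

The {\it loop-erasure} of a finite walk is the self-avoiding path that remains when cycles are removed in the order in which they close. Let $G=(V,E)$ be a connected undirected graph with $N$ vertices and positive conductances $(c_e, e\in E)$. Random walk on $G$ leaves each vertex along an edge chosen with probability proportional to its conductance. Call $G$ {\it transitive} if its conductance-preserving automorphisms act transitively on $V$.

Let $T$ be a spanning tree of $G$, picked with probability proportional to $\prod_{e\in T}c_e$. For equal conductances this is the {\it uniform spanning tree}. The path in $T$ between two vertices is distributed as the loop-erasure of a walk started at one and stopped at the other; see \cite{Wil} and \cite{LP}. Let $X_0,X_1,\ldots$ be uniform vertices, independent of each other and of $T$, and let $\lambda$ be the number of edges on the path in $T$ from $X_1$ to $X_0$.

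On the complete graph, $\lambda$ is governed by the birthday problem. With $(a)_b$ the falling factorial,
$$
\P(\lambda=j\mid X_0\neq X_1)=\frac{(j+1)(N-2)_{j-1}}{N^j},\qquad\text{so}\qquad \E\lambda\sim\sqrt{\pi N/2}.
$$
See Alappattu and Pitman \cite{AP} for three proofs and a colored refinement. The same order of magnitude, and under suitable hypotheses the same limit laws, occur on high-dimensional graphs \cite{BK,PR,Sch,MNS,ANS}. In low dimensions the paths are longer. This led Benjamini and Kozma \cite{BK} to conjecture that $\E\lambda\geq c\sqrt N$ on every transitive graph, and Cai \cite{Cai} has recently proved that
\begin{equation}\label{cai}
\E\lambda\geq\sqrt N-1 .
\end{equation}
This does not say whether the complete graph is actually the extreme case, nor how unlikely it is for the tree to be short. These are the questions considered here.

Color red the loop-erased walk from $X_1$ to $X_0$. Then run a walk from $X_2$ until it meets the red path, at a vertex $M$ say, and color its loop-erasure blue. By Wilson's algorithm, the colored tripod is distributed as the subtree of $T$ spanned by $X_0,X_1,X_2$. Let $L_i$ be the number of vertices on the leg from $X_i$ to $M$, both ends included. The triple $(L_0,L_1,L_2)$ is exchangeable, and $\lambda=L_0+L_1-2$. Our main result identifies the complete graph as an asymptotic minimizer.

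\begin{Theorem}\label{tripod}
On every transitive graph with $N$ vertices,
$$
\E(L_1L_2)\geq \frac N3-\sqrt N .
$$
On the complete graph, $\E(L_1L_2)\sim N/3$ as $N\to\infty$.
\end{Theorem}

The corresponding statement for $\E\lambda$ would replace the constant $1$ in (\ref{cai}) by $\sqrt{\pi/2}=1.2533\ldots$. We do not reach that constant, but we come within $2.4$ percent of it. Write $\Si(\pi)=\int_0^\pi\theta^{-1}\sin\theta\,d\theta$.

\begin{Theorem}\label{mean}
For every sequence of transitive graphs with $N\to\infty$,
$$
\liminf\frac{\E\lambda}{\sqrt N}\ \geq\ \sqrt{\frac2\pi}\left(\Si(\pi)-\frac1\pi\right)=1.2236\ldots .
$$
\end{Theorem}

The third result replaces expectations by an exponential probability bound, at every scale.

\begin{Theorem}\label{tail}
There is a universal $c>0$ such that, for every transitive graph and every integer $r\geq1$, with probability at least $1-3e^{-cN/r^2}$ the tree $T$ contains at least $cN/r^2$ vertex-disjoint paths of $r$ edges. In particular,
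$$
\P(\diam T<r)\leq 3e^{-cN/r^2}.
$$
\end{Theorem}

On the complete graph, the limit law for the height of $T$ \cite{RS} gives $\liminf_N\P(\diam T<x\sqrt N)\geq e^{-C/x^2}$ for $0<x\leq1$. So the order $N/r^2$ of the exponent cannot be improved. None of the three theorems makes any assumption on degrees, mixing times or return probabilities.

Theorem \ref{tripod} is proved in Section \ref{prf}. The idea is to compare the chance that two given vertices lie on different legs with the chance that a given vertex is $M$. In Section \ref{length} this comparison is extended to a differential inequality, which gives Theorem \ref{mean}. Section \ref{diameter} contains the proof of Theorem \ref{tail}, and Section \ref{open} lists what remains open.

\section{Proof of Theorem \ref{tripod}}\label{prf}

A real polynomial is {\it stable} if it is identically zero, or has no zero with all variables in the open upper half-plane. In one variable this means that all roots are real. We use the following standard facts; see \cite{BB} and \cite{Wag}. The polynomial $\det(\sum x_iA_i)$ is stable if the $A_i$ are positive semidefinite. Stability is preserved by products, by partial derivatives $\partial$, by the operators $1+a\partial$ with $a$ real, by giving a variable a real value, and by substituting nonnegative linear combinations of variables.

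For variables $y=(y_v,v\in V)$ and $z=(z_e,e\in E)$, let
$$
P(y,z)=\E\sum_{K\subset T}z^K\prod_{C}y(C).
$$
Here $z^K=\prod_{e\in K}z_e$, the last product is over the components $C$ of $T-K$, and $y(C)=\sum_{v\in C}y_v$. The next lemma does not require transitivity. Its proof pairs the coefficients of two polynomials, as Cai \cite{Cai} does to obtain complete log-concavity; see also \cite{AO} for such pairings. We will need real roots, which are a stronger conclusion than log-concavity.

\begin{Lemma}\label{stable}
The polynomial $P(y,-z)$ is stable.
\end{Lemma}

\begin{proof}
Let $\Delta_x$ be the Laplacian with edge weights $x=(x_e)$. By the matrix-tree and matrix-forest theorems, both
$$
Z(x)=\sum_{\text{spanning trees }I}c^Ix^I\qquad\text{and}\qquad D(x,y)=\det(\Delta_x+\operatorname{diag}y)=\sum_{\text{forests }I}x^I\prod_Cy(C)
$$
are stable. If $x_e$ and $z_e$ lie in the upper half-plane, then $1/x_e-z_e$ lies in the lower one. So the polynomial $D(x,y)\,x^E Z(1/x-z)$ is stable. Its coefficient of $x^E$ is $Z(1)P(y,-z)$, and this coefficient is obtained by differentiating once in each $x_e$ and setting $x=0$.
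\end{proof}

Let $\mu$ be a probability measure on the vertices, and let $U$ be a set of vertices. Differentiate $P$ once in each $y_u$ with $u\in U$, set $y=\mu$, and substitute
\begin{equation}\label{subst}
z_e=\s+\z_v+\z_w\qquad\text{for } e=\{v,w\}.
\end{equation}
Call the result $P_U(\s,\z)$. A real polynomial is stable in $-z$ if and only if it is stable in $z$, so $P_U$ is stable. With $X_1,X_2,\ldots$ sampled from $\mu$,
\begin{equation}\label{PU}
P_U=\sum_{n\geq0}\frac1{n!}\,\E\sum_K z^K ,
\end{equation}
where the inner sum is over those $K\subset T$ for which each component of $T-K$ contains exactly one entry of the list made of $X_1,\ldots,X_n$ and the vertices of $U$.

We also need a fact about quartics.

\begin{Lemma}\label{quartic}
If $\sum_{i=0}^4c_ir^i$ is a product of four linear factors with nonnegative coefficients, then
$$c_2+3c_0+3c_4\geq2\min(c_1,c_3).$$
\end{Lemma}

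\begin{proof}
By scaling and continuity, assume that the product is $\prod(1+b_ir)$ with $b_i>0$ and $b_i\neq1$. If an even number of the $b_i$ exceed $1$, take $r=-1$ to get $c_0+c_2+c_4\geq c_1+c_3$. Otherwise, after reversing the coefficients if necessary, $b_4>1>b_1,b_2,b_3$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $b_1,b_2,b_3$. Then
$$c_2+3c_4-2c_3=b_4(e_1-2e_2+3e_3)+(e_2-2e_3).$$
The first bracket is the sum of the three terms of the form $b_1(1-b_2)(1-b_3)$, and $e_2\geq3e_3$. So both brackets are nonnegative.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{tripod}]
We may assume $N\geq10$. For this proof only, attach a new leaf to each vertex of $G$, and hence of $T$. Move each $X_i$ to its leaf, so that $\mu$ is uniform on the new leaves. The {\it directions} at $u\in V$ are the components of the enlarged tree minus $u$.

Let $p_k$ be the probability that $k$ samples lie in $k$ different directions at $u$. By transitivity this does not depend on $u$. Three distinct samples lie in three directions at exactly one vertex, namely $M$. So
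$$p_1=1,\qquad p_3=\frac{(N-1)(N-2)}{N^3}.$$
Setting all variables except $\z_u$ to zero in $P_{\{u\}}$ gives $\sum p_k\z_u^k/k!$, which therefore has only real roots. Newton's inequalities give $p_2^2\geq p_1p_3$ and $p_3^2\geq p_2p_4$. Hence
\begin{equation}\label{p4}
p_4\leq p_3^{3/2}\leq N^{-3/2}.
\end{equation}

Now fix distinct $u,v\in V$. In (\ref{PU}) for $U=\{u,v\}$, set all variables except $\z_u,\z_v$ to zero, and write the term $n=3$ as
$$\frac1{3!}\sum_{i=0}^4c_i\,\z_u^{4-i}\z_v^i .$$
This term is stable, because it is the coefficient of $h^3$ when $y=\mu$ is replaced by $y=h\mu$. Being homogeneous in two variables, it is a product of linear forms with nonnegative coefficients. So Lemma \ref{quartic} applies.

To identify the $c_i$, remove $u$ and $v$ from the tree. There remain {\it outer} pieces, each attached to one of $u$ and $v$, and one {\it middle} piece attached to both. (If $u$ and $v$ are adjacent in the tree, the middle piece is just the edge between them.) The three samples must lie in different pieces. An outer piece contributes a factor $\z_u$ or $\z_v$ if it contains a sample, and $1$ otherwise. The middle piece contributes $\z_u\z_v$ if it contains a sample, and $\z_u+\z_v$ otherwise. Let $\mathcal M_u$ be the event that the samples lie in three directions at $u$. Collecting terms,
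\begin{align*}
c_0&=\P(\mathcal M_u,\text{ and $v$ lies in a fourth direction at }u),\\
c_1&=\P(\mathcal M_u)=p_3,\\
c_2&=\P(\mathcal M_u,\ v\text{ on the tripod})+\P(\mathcal M_v,\ u\text{ on the tripod})\\
&\qquad+\P(\text{samples distinct},\ M\notin\{u,v\},\ u\text{ and }v\text{ on different leg paths}).
\end{align*}
The coefficients $c_4$ and $c_3$ are like $c_0$ and $c_1$, with $u$ and $v$ exchanged. Transitivity enters through the equality $c_1=c_3$.

Sum the inequality of Lemma \ref{quartic} over unordered pairs $\{u,v\}$, and put $\ell_i=L_i-1$. The terms $c_0+c_4$ sum to at most $N^2p_4\leq\sqrt N$, by (\ref{p4}). Therefore
$$
\E(\ell_0\ell_1+\ell_0\ell_2+\ell_1\ell_2)+\E(\ell_0+\ell_1+\ell_2)+3\sqrt N\ \geq\ N(N-1)p_3\ \geq\ N-4 .
$$
Also $\E(\ell_0+\ell_1+\ell_2)\geq1$, since the sum is at least $2$ when the samples are distinct. So
\[
3\E(L_1L_2)=\E(\ell_0\ell_1+\ell_0\ell_2+\ell_1\ell_2)+2\E(\ell_0+\ell_1+\ell_2)+3\geq N-3\sqrt N.\qedhere
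\]
\end{proof}

\begin{proof}[Proof of the assertion about the complete graph]
By Cayley's formula, a given subtree with $n$ vertices lies in $nN^{N-n-1}$ of the $N^{N-2}$ spanning trees. So, given that the samples are distinct, each possible value of $(\ell_0,\ell_1,\ell_2)$ with sum $n-1$ has probability $n(N-3)_{n-3}/N^{n-1}$. It follows that $(\ell_0,\ell_1,\ell_2)/\sqrt N$ converges, with all moments, to the law on $(0,\infty)^3$ with density $se^{-s^2/2}$, where $s$ is the sum of the coordinates. Thus
\[
\frac{\E(L_1L_2)}N\to\int_0^\infty\frac{s^4}{24}\,se^{-s^2/2}\,ds=\frac13 .\qedhere
\]
\end{proof}

Theorem \ref{tripod} already improves (\ref{cai}) for large $N$.

\begin{Corollary}
On every transitive graph with $N\geq9$, $\ \E\lambda\geq2(N/3-\sqrt N)^{1/2}-2$.
\end{Corollary}

\begin{proof}
By (\ref{PU}) and exchangeability, $P_\emptyset(\s,0)=1+\s\,\E\ell_1+\frac12\s^2\,\E(\ell_1\ell_2)+\cdots$. Newton's inequality gives $\E(\ell_1\ell_2)\leq(\E\ell_1)^2$. Hence $\E(L_1L_2)\leq(\E L_1)^2=(1+\E\lambda/2)^2$.
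\end{proof}

\section{The mean length of the loop-erased random walk}\label{length}

In proving Theorem \ref{mean} we may pass to a subsequence along which $\E\lambda/\sqrt N$ converges, and assume that
\begin{equation}\label{assume}
\E\lambda\leq2\sqrt N .
\end{equation}
In this section $\mu$ is uniform on $V$.

\subsection{A generating function}

Apply to $P_U$ the operator
\begin{equation}\label{op}
\prod_{w\in V}\Big(1-\frac t6\,\partial_{\z_w}^2\Big).
\end{equation}
For $t\geq0$ each factor has the form $(1+a\partial)(1-a\partial)$, so stability is preserved. Define two polynomials as follows.
\begin{itemize}
\item For $U=\emptyset$, set $\s=s/\sqrt N$ and $\z=0$. Call the result $F_N(t,s)$.
\item For $U=\{u,v\}$, set $\s=s/\sqrt N$, $\z_u=\xi\sqrt N$, $\z_v=\eta\sqrt N$ and all other $\z_w=0$, then divide by $N$. Call the result $R_N(t,s,\xi,\eta)$.
\end{itemize}
We take $(u,v)$ to be a uniform pair of distinct vertices, independent of everything else. So $R_N$ is random, through $(u,v)$ only. Subscripts $s$ and $t$ denote partial derivatives.

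\begin{Proposition}\label{limit}
Along a subsequence, $F_N$ converges to an entire function $F$, and $R_N$ converges in distribution to a random entire function $\xi\eta\,\rho$, both in the topology of locally uniform convergence. Moreover $|F(t,s)|\leq Ce^{C(|t|+|s|)}$,
\begin{equation}\label{boundary}
F(t,0)=\frac{\sin\sqrt t}{\sqrt t},\qquad F_s(0,0)=\lim\frac{\E\lambda}{2\sqrt N},
\end{equation}
and, up to terms of degree three or more in $(\xi,\eta)$,
\begin{equation}\label{rho}
\rho=F+(\xi+\eta)H_1-(\xi^2+\eta^2)F_t+\xi\eta\,H_2,
\end{equation}
where $H_1,H_2$ are functions of $(t,s)$ and $\E H_2=F_{ss}$.
\end{Proposition}

We begin with a bound which supplies compactness. Let $\|\s,\z\|=\s\sqrt N+N^{-1/2}\sum_w\z_w$.

\begin{Lemma}\label{growth}
If $|U|\leq2$ and $\s,\z\geq0$, then $P_U(\s,\z)\leq2N^{|U|/2}e^{8\|\s,\z\|}$.
\end{Lemma}

\begin{proof}
Fix $z$ as in (\ref{subst}), and let $d_z$ be the distance in $T$ with edge lengths $z_e$. By (\ref{assume}) and transitivity,
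$$\E d_z(X_1,X_0)\leq2\|\s,\z\|,\qquad \E d_z(w,X_0)\leq2\sqrt N\,\|\s,\z\|\quad(w\in V).$$
Let $Q(y)$ be the derivative of $P(y,z)$ in the $y$-direction $\mu$. It is stable in $y$ by Lemma \ref{stable}, has nonnegative coefficients, and begins $1+\sum_wy_w\E d_z(w,X_0)+\cdots$. For $y\geq0$ the polynomial $r\mapsto Q(ry)$ has only negative roots, so $Q(y)$ is at most the exponential of its linear part. The terms $n\geq1$ of (\ref{PU}) therefore sum to at most
$$
\Big(\prod_{w\in U}\partial_{y_w}\Big)Q(\mu)\leq N^{|U|/2}\,Q(\mu+N^{-1/2}1_U)\leq N^{|U|/2}e^{8\|\s,\z\|}.
$$
The term $n=0$ is $0$, $1$, or $\E d_z(u,v)\leq4\sqrt N\|\s,\z\|$, according as $|U|$ is $0$, $1$ or $2$.
\end{proof}

A polynomial $f$ with nonnegative coefficients satisfies $f''(x)\leq2f(x+\sqrt N)/N$ for $x\geq0$. Expanding (\ref{op}) and applying this with Lemma \ref{growth} gives, for a universal $C$,
\begin{equation}\label{uniform}
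|F_N|+|R_N|\leq C\exp\{C(|t|+|s|+|\xi|+|\eta|)\}
\end{equation}
for all complex arguments. So subsequential limits exist, and it remains to identify their Taylor coefficients.

\subsection{Counting ways to cut the tree}

Let $U$ be $\emptyset$, $\{u\}$ or $\{u,v\}$. Fix integers $j,m,a,b\geq0$, with $a=0$ if $u\notin U$ and $b=0$ if $v\notin U$, and put $n=2j+m+a+b+1-|U|$. The {\it terminals} are the {\it samples} $X_1,\ldots,X_n$ and the vertices of $U$. A {\it cutting} consists of
\begin{itemize}
\item a set $J$ of $j$ vertices, with a pair of edges of $T$ at each of them;
\item a set $K$ of $m$ edges of $T$;
\item a set $A$ of $a$ edges of $T$ at $u$, and a set $B$ of $b$ edges of $T$ at $v$.
\end{itemize}
All these edges must be distinct, and their removal must leave exactly one terminal in each component. Put
$$\nu=N^{(m-a-b+|U|)/2}.$$
By (\ref{PU}), the coefficient of $(-t)^js^m\xi^a\eta^b$ in $R_N$ is the expected number of cuttings with $U=\{u,v\}$, given $(u,v)$, divided by $3^jn!\,\nu$. The same holds for $F_N$ with $U=\emptyset$. Call a class of cuttings {\it negligible} if its expected size, averaged also over $(u,v)$, is $o(\nu)$. Implicit constants may depend on $j,m,a,b$.

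Let $S$ be the subtree spanned by the terminals. It contains every edge of a cutting. We use three observations.

\smallskip\noindent(i) Each vertex of $J$ is a terminal or a branch point of $S$, since its component contains a terminal. The tree $S$ has $O(1)$ leaves. So, given $T$ and the terminals, there are $O(1)$ choices for $J$, its pairs, $A$ and $B$.

\smallskip\noindent(ii) Let $U'\subset\{u,v\}$. Consider triples of disjoint edge sets, made of $m'$ arbitrary edges, $a'$ edges at $u$ and $b'$ edges at $v$, whose removal leaves at least one sample or vertex of $U'$ in each component. Given $(u,v)$, the expected number of such triples is
$$O\big(N^{(m'-a'-b'+|U'|)/2}\big).$$
Indeed, select one such point in each component, in $O(1)$ ways. Then bound the corresponding coefficient in (\ref{PU}) by Lemma \ref{growth} with $\s=N^{-1/2}$ and $\z_u=\z_v=\sqrt N$.

\smallskip\noindent(iii) We may assume that $S$ has $O(N^{4/5})$ vertices. For if $T$ contains a path of length $\ell=\lceil N^{4/5}\rceil$, then for fixed $k$ there are at least $c_k\ell^k$ ways to cut this path into $k+1$ parts with at least $c_k\ell$ vertices each. The coefficient of $\s^k$ in $P_\emptyset$ is $O(N^{k/2})$, so
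$$\P(\diam T\geq\ell)=O\big(N^{k/2}N^{k+1}\ell^{-2k-1}\big)=O\big(N^{(2-k)/10}\big)$$
for every $k$. The number of cuttings is bounded by a power of $N$, so this event can be ignored.

\smallskip
Call a cutting {\it clean} if $A$ contains all edges of $S$ at $u$ when $u\in U$, and $B$ contains all edges of $S$ at $v$ when $v\in U$.

\begin{Lemma}\label{clean}
Cuttings with $U=\{u,v\}$ and $ab=0$ are negligible. Cuttings that are not clean are negligible if $U=\{u\}$ and $a\geq1$, and also if $U=\{u,v\}$, $a,b\geq1$ and $a+b\leq4$.
\end{Lemma}

\begin{proof}
By (i), it is enough to count the triples $(K,A,B)$. If $a=0$, then after averaging over $u$ we may regard $u$ as one more sample, at the cost of a factor $N/(N-1)$. Then (ii) with $U'=\{v\}$ gives $O(\nu N^{-1/2})$. The case $b=0$ is the same.

Suppose now that some edge of $S$ at $u$ is not in $A$; the argument for $v$ is symmetric. Let $C$ be the component of $u$ in $T-(K\cup A\cup B)$. Following that edge away from $u$ leads to another terminal, so one of three cases occurs.

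{\it Case 1: $C$ contains another terminal.} Then (ii) with $U'=U\setminus\{u\}$ gives $O(\nu N^{-1/2})$.

{\it Case 2: an edge of $K$ is incident to $C$.} Delete this edge from $K$ and apply (ii) with $U'=U\setminus\{u\}$. By (iii) the edge can be restored in $O(N^{4/5})$ ways, so the total is $O(\nu N^{-1/5})$.

{\it Case 3: an edge of $B$ is incident to $C$.} Delete it from $B$. Now $u$ and $v$ share a component, and every other component contains a sample. There remain $a$ cuts at $u$ and $b-1$ at $v$. Since $a+b\leq4$, either $b\leq2$ or $a=1$.
\begin{itemize}
\item If $b=1$, regard $v$ as a sample. Then (ii) with $U'=\emptyset$ gives $O(\nu N^{-1/2})$.
\item If $b=2$, delete the other edge of $B$ as well. Every component now contains a sample, so the expected number of pairs $(K,A)$ is $O(\nu)$ by (ii). But $v$ must lie on the path from $u$ to a sample. Given $T$, $u$ and the samples, this has probability $O(N^{-1/5})$ by (iii).
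\item If $a=1$, delete the edge of $A$ and argue in the same way, with $u$ and $v$ exchanged.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
Convergence along a subsequence and the growth bound follow from (\ref{uniform}). By the first assertion of Lemma \ref{clean}, the limit of $R_N$ is divisible by $\xi\eta$. We verify (\ref{rho}) in three steps, then (\ref{boundary}).

\smallskip
{\it Removing a terminal with one cut.} In a clean cutting with $b=1$, the vertex $v$ is a leaf of $S$. Dropping $v$ and its edge gives a clean cutting with $U=\{u\}$. Conversely, a clean cutting with $U=\{u\}$ extends uniquely whenever $v$ is outside its spanned subtree, by cutting the first edge from $v$ towards that subtree. This condition on $v$ fails with probability $O(N^{-1/5})$, and extensions that are not clean are negligible.

So, up to an error tending to $0$ in $L^1$, the coefficient of $(-t)^js^m\xi^a\eta$ in $R_N$ is the normalized expected number of clean cuttings with $U=\{u\}$. By transitivity, that number does not depend on $u$. The same applies with $u$ and $v$ exchanged. Thus $\xi^{a-1}$ and $\eta^{a-1}$ have equal, nonrandom coefficients in $\rho$, for $a=1,2,3$. When $a=1$ we can drop $u$ in the same way, so the constant term of $\rho$ is $F$.

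\smallskip
{\it The coefficient of $\xi^2$.} Take a clean cutting with $U=\{u\}$ and $a=3$. Restore one of the three edges of $A$, drop $u$ as a terminal, and put $u$ in $J$ with the other two edges as its pair. As $u$ ranges over $V$, this produces exactly once each cutting with $U=\emptyset$ and parameters $(j+1,m)$, together with a marked vertex $w\in J$ which has degree $3$ in $S$ and is not a sample.

The other marked cuttings have expected number $o(N^{m/2})$. If $w$ is a sample, it lies in the span of the other samples, and every component of $T-K$ contains one of those; so (ii) and (iii) apply. If $w$ is not a sample and has degree at least $4$, cut also the edge from $w$ towards the sample in its component. This gives a cutting with $U=\{w\}$ and $a=3$ that is not clean, and Lemma \ref{clean} applies after summing over $w$.

Comparing normalizations, the coefficient of $(-t)^js^m\xi^2$ in $\rho$ is $j+1$ times the coefficient of $(-t)^{j+1}s^m$ in $F$. So the coefficient of $\xi^2$ is $-F_t$.

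\smallskip
{\it The coefficient of $\xi\eta$.} In a clean cutting with $a=b=2$, both $u$ and $v$ have degree $2$ in $S$. Root $S$ at $X_1$. At each of $u$ and $v$, transfer the edge towards the root to $K$ and restore the other edge. Drop $u$ and $v$ as terminals. As $(u,v)$ varies, this produces exactly once each cutting with $U=\emptyset$ and parameters $(j,m+2)$, together with an ordered pair of edges of $K$ whose endpoints farther from the root are neither samples nor branch points.

There are $O(1)$ edges violating the last condition, so by (ii) the omitted marked cuttings have expected number $O(N^{(m+1)/2})$. Hence the mean coefficient of $(-t)^js^m\xi\eta$ in $\rho$ is $(m+2)(m+1)$ times the coefficient of $(-t)^js^{m+2}$ in $F$. That is, $\E H_2=F_{ss}$.

\smallskip
{\it The boundary values.} The formula for $F_s(0,0)$ is immediate from (\ref{PU}). For $F(t,0)$, take $U=\emptyset$ and $m=0$, so there are $2j+1$ samples. One sample lies on the path between two others with probability $O(N^{-1/2})$, by (\ref{assume}). Some vertex has degree at least $4$ in $S$ with probability $O(N\cdot N^{-3/2})$, by (ii). Otherwise $S$ is a binary tree whose leaves are the samples.

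Such a tree has exactly $3^j$ cuttings, whatever its shape. Indeed, $J$ must be a set of branch points whose removal leaves one leaf in each piece of $S$, where an edge joining two vertices of $J$ counts as a piece. For such a $J$, all $3^j$ choices of pairs work. We claim that there is exactly one such $J$. If $j\geq1$, some branch point $w$ is joined to two leaves by unbranched paths, and $J$ must contain $w$. If $j\geq2$, the branch point next to $w$ cannot be in $J$. Pruning the branch that carries $w$ and its two leaves reduces $j$ by one, and the claim follows by induction. So $F(t,0)=\sum_j(-t)^j/(2j+1)!$.
\end{proof}

\subsection{A heat inequality}

Let $\Omega$ be the set of real points that can be joined to $(0,0)$ by a path in $\{t\geq0,\ F>0\}$. The proof below keeps a point above all the roots of a stable polynomial, a device familiar from \cite{MSS}.

\begin{Proposition}\label{heat}
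If $(t,s)\in\Omega$, then $F(t,s')\neq0$ for all $s'>s$, and
$$F_t(t,s)+\tfrac12F_{ss}(t,s)\geq0 .$$
\end{Proposition}

\begin{proof}
By Skorokhod's representation, we may assume that $R_N\to\xi\eta\,\rho$ locally uniformly, almost surely. For $t\geq0$, the polynomial $R_N$ is stable in $(s,\xi,\eta)$ and has total degree $N-1$. Its coefficient of $s^{N-1}$ comes from cutting every edge, and is a positive constant independent of $t$. So for real $\xi,\eta$ its roots in $s$ are real, and the largest is a continuous function of $(t,\xi,\eta)$.

Say that a point is {\it above the roots} if $s$ exceeds this largest root. Such points lie in the hyperbolicity cone of the homogenization of $R_N(t,\cdot)$. By G\aa rding's theorem \cite{Gar}, the restriction of $R_N(t,\cdot)$ to any real line through such a point has only real roots.

Fix a path in $\Omega$ from $(0,0)$ to $(t,s)$, and take $\xi=\eta=\delta>0$. If $\delta$ is small then $\rho>0$ along the path, and so $R_N>0$ along it for large $N$. The starting point is above the roots, because $R_N$ has nonnegative coefficients when $t=0$. By continuity, so is $(t,s,\delta,\delta)$.

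In particular, $R_N(t,\cdot,\delta,\delta)$ has no zero with real part greater than $s$. Apply Hurwitz's theorem as $N\to\infty$ and again as $\delta\to0$. This gives the first assertion.

Next, $(\delta^2-r^2)\,\rho(t,s,\delta+r,\delta-r)$ is a locally uniform limit of polynomials in $r$ with only real roots. By Hurwitz's theorem, two of these roots tend to $\pm\delta$. Dividing out the corresponding factors shows that $\rho(t,s,\delta+r,\delta-r)$ is also such a limit. So its logarithm has nonpositive second derivative at $r=0$. Let $\delta\to0$. By (\ref{rho}),
$$\rho(t,s,r,-r)=F-(2F_t+H_2)r^2+O(r^3),$$
so $2F_t+H_2\geq0$. Now take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
Let $\beta$ be a standard Brownian motion started at $-\varepsilon$, where $\varepsilon>0$ is so small that $(0,-\varepsilon)\in\Omega$. Let $\tau$ be its hitting time of $0$. Let $\tau'$ be the minimum of $\tau$ and the first time at which $F(t,\beta_t)=0$.

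Before time $\tau'$, the point $(t,\beta_t)$ is in $\Omega$ and $\beta_t<0$. Since $F(\pi^2,0)=0$, the first assertion of Proposition \ref{heat} shows that $\tau'\leq\pi^2$. By the second assertion, It\^o's formula and the growth bound, $F(t,\beta_t)$ stopped at $\tau'$ is a submartingale.

Put $g(t)=\sin\sqrt t/\sqrt t$ for $t\leq\pi^2$, and $g(t)=0$ otherwise. The stopped value is either $0$ or $g(\tau)\geq0$. Hence
$$
1-F(0,-\varepsilon)\geq\E(1-g(\tau))=\int_0^\infty(1-g(t))\,\frac{\varepsilon\,e^{-\varepsilon^2/2t}}{\sqrt{2\pi t^3}}\,dt .
$$
Divide by $\varepsilon$, let $\varepsilon\to0$, and substitute $t=\theta^2$. By (\ref{boundary}) and integration by parts,
\[
\lim\frac{\E\lambda}{\sqrt N}\geq\frac4{\sqrt{2\pi}}\left(\int_0^\pi\frac{\theta-\sin\theta}{\theta^3}\,d\theta+\frac1\pi\right)=\sqrt{\frac2\pi}\left(\Si(\pi)-\frac1\pi\right).\qedhere
\]
\end{proof}

\section{Long paths and the diameter}\label{diameter}

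Normalize the conductances to sum to $1$ at each vertex. For $0<q<1$, let $W,W_1,W_2,\ldots$ be independent walks, each started at a uniform vertex and killed with probability $q$ before each step. Join every vertex of $G$ to a new vertex by an edge of conductance $q/(1-q)$. Let $\mathcal F_q$ be the forest of edges of $G$ in the random spanning tree of this larger graph. We use three known facts.

\begin{itemize}
\item The forest $\mathcal F_q$ is stochastically dominated by $T$. This is the monotonicity of spanning trees under deletion of edges \cite[Corollary 4.3]{BLPS}, applied to all but one of the new edges.
\item By the Aldous--Broder algorithm \cite{Ald,Bro} started at the new vertex, $\mathcal F_q$ is obtained by running $W_1,W_2,\ldots$ in turn and keeping each edge of $G$ by which a previously unvisited vertex is entered.
\item Let $L(q)$ be the mean number of vertices in the loop-erasure $\operatorname{LE}(W)$. Then
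\begin{equation}\label{intersect}
\P(W\cap W_1\neq\emptyset)\leq2^8\,\P(\operatorname{LE}(W)\cap W_1\neq\emptyset)\leq2^8L(q)^2/N .
\end{equation}
The first inequality is due to Lyons, Peres and Schramm \cite[Lemma 1.2 and Remark 1.3]{LPS}. By Wilson's algorithm, the second says that the component of a given vertex in $\mathcal F_q$ has mean size at most $L(q)^2$. This is due to Cai \cite[Proposition 5.2]{Cai}.
\end{itemize}
The added vertex is used in the high-dimensional case in \cite{PR,MNS}. Lower bounds from the Aldous--Broder algorithm appear in \cite{Ald,Hut}.

Let $h$ be the height of the tree of first-entrance edges of $W$ alone, rooted at its starting point. For $A\subset V$, let $\hit(A)$ be the probability that an independent copy of $W$ meets $A$.

\begin{Lemma}\label{restart}
For every integer $r\geq1$, $\P(h<r)\leq r/L(q)$. Moreover, if $\E\hit(W)\leq\varepsilon$, then $\hit(W)/(3\varepsilon)$ is stochastically dominated by a geometric variable on $\{1,2,\ldots\}$ with mean $2$.
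\end{Lemma}

\begin{proof}
Stop $W$ when the height first reaches $k$. The rest of $W$ is a fresh killed walk, and every later first-entrance edge of $W$ is a first-entrance edge of that walk. So $\P(h\geq k+r)\leq\P(h\geq k)\P(h\geq r)$ by transitivity. It follows that $\E(h+1)\leq r/\P(h<r)$. The path in the tree from the last position of $W$ to the root is the loop-erasure of the reversed walk, and the reversed walk has the same law as $W$. Hence $\E(h+1)\geq L(q)$, which gives the first claim.

The function $\hit$ is increasing, subadditive and invariant under automorphisms. In particular, it is at most $\varepsilon$ on single vertices. Stop $W$ when the value of $\hit$ on its range first reaches $2\varepsilon$. This happens with probability at most $1/2$, and the value is then less than $3\varepsilon$. Restart from the current position and repeat. Subadditivity gives the second claim.
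\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Put $\varepsilon=2^{10}r^2/N$ and $n=\lfloor1/(48\varepsilon)\rfloor$. If $n=0$, the assertion is trivial for small enough $c$. So assume $n\geq1$, which implies $2r<\sqrt N$.

The function $L(q)$ is continuous and tends to $1$ as $q\to1$. As $q\to0$, the forest $\mathcal F_q$ becomes $T$ with an independent uniform root, so $L(q)\to1+\E\lambda\geq\sqrt N$. Choose $q$ with $L(q)=2r$. Then $\P(h\geq r)\geq1/2$ by Lemma \ref{restart}, and $\E\hit(W)\leq\varepsilon$ by (\ref{intersect}).

By Lemma \ref{restart} and Chernoff's bound,
\begin{equation}\label{small}
\hit(W_1)+\cdots+\hit(W_n)\leq12\varepsilon n\leq1/4,
\end{equation}
except with probability $e^{-c'n}$, where $c'>0$ is universal.

Call $W_i$ {\it good} if it avoids $W_1,\ldots,W_{i-1}$ and its own tree has height at least $r$. Let $I_i$ indicate that either $W_i$ is good or $\sum_{k<i}\hit(W_k)>1/4$. Given the earlier walks, $I_i=1$ with probability at least $1/2-1/4$. So $\sum_{i\leq n}I_i\geq n/8$ except with probability $e^{-c'n}$, after decreasing $c'$ if necessary.

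When this and (\ref{small}) both hold, at least $n/8$ of the walks are good. Their trees are vertex-disjoint subtrees of $\mathcal F_q$, each containing a path of $r$ edges. Containing a given number of such paths is an increasing event, so the same probability bound holds for $T$. Finally, $n\geq1/(96\varepsilon)$, which is a universal multiple of $N/r^2$.
\end{proof}

\section{Open questions}\label{open}

Does the complete graph minimize $\E\lambda$ among transitive graphs, at least asymptotically? The gap in Theorem \ref{mean} comes from replacing $\sin\sqrt t/\sqrt t$ by $0$ beyond its first zero. Without this truncation, the final integral in Section \ref{length} gives exactly $\sqrt{\pi/2}$. But we have no control of the sign of $F_t+\frac12F_{ss}$ outside $\Omega$.

Which sequences of graphs give asymptotic equality in Theorem \ref{tripod}? It is natural to expect that their spanning trees have the same scaling limit as that of the complete graph, including the scale factor.

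Finally, Theorem \ref{tail} concerns the longest paths in $T$, while Theorems \ref{tripod} and \ref{mean} concern moments of typical paths. Together they do not exclude that these moments come from rare events. Is it true that $\P(\lambda\leq j)\leq Cj^2/N$ for all $j\geq1$ and all transitive graphs, as in the birthday problem?

\end{document}
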